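\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,itemsep=0.3em,topsep=0.4em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{A Compactness Proof of the Hydrodynamic and Stochastic Limits
of Space-Time Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gao, Wang, and Zhu proved that a critical or nearly critical space-time
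Hawkes process started from a Poisson past has three possible scaling
limits. Depending on the density of the past, the event measure converges
to a deterministic diffusion profile, to a superprocess occupation
measure, or to zero. We give one short proof for all three regimes and for
both finite-mean and heavy-tailed delays. Moving the root of a cluster is
the same as translating the test function, so a first-moment bound makes
the normalized cluster Laplace transforms equicontinuous in every regime.
Their limit points satisfy a single equation, from which the three limits
can be read off. The proof needs no generator expansion, comparison
principle, fixed-point construction, or spatial moment estimate for
clusters. It also removes the assumption that a heavy-tailed delay is
independent of the displacement.
\end{abstract}

\section{Introduction}

In a Hawkes process, each event raises the rate of later events
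\cite{Haw71}. The space--time version of the model is widely used for
clustered data such as earthquake catalogues \cite{Oga98}; see
\cite{Rei18} for a review.

Gao, Wang, and Zhu \cite{GWZ} recently found its scaling limits when the
mean number of children is close to one and all events descend from a
Poisson field placed before time zero. A parameter $\alpha>0$ measures the
density of this field. The rescaled event measure converges to a diffusion
profile if $\alpha>1$, to a random measure if $\alpha=1$, and to zero if
$\alpha<1$. Its mean converges to the diffusion profile in each case. They
prove this both for delays with finite mean and for delays with a power
tail. In this paper we derive all these statements from one compactness
argument.

\subsection{The cluster representation and earlier work}

Hawkes and Oakes \cite{HO74} represented a linear Hawkes process as a
superposition of Poisson branching clusters, and obtained a nonlinear
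equation for the generating functional of one cluster. For temporal
processes, nearly critical limits were found by Jaisson and Rosenbaum
\cite{JR15,JR16}. The cluster equation is used to compute such limits in
\cite{ER19} and, for random measures with general kernels, by Pace and
\v Zitkovi\'c \cite{PZ24}. \v Zitkovi\'c \cite{Zit26} represents the
temporal limits as superprocess occupation measures and shows that they
depend continuously on the kernel and the immigration measure. Related
spatial results for age-dependent branching systems include
\cite{KS98,VW98}.

To our knowledge, the only earlier proof of the space--time limits is the
one in \cite{GWZ}; the sequel \cite{GWZb} quotes the hydrodynamic limit
and studies deviations from it. That proof uses different tools in
different regimes. For $\alpha>1$ and finite-mean delays, it combines a
martingale identity, an $L^1$ expansion of the generator, a law of large
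numbers for the initial layer, and uniqueness for a weak heat equation
\cite[Section~3.2]{GWZ}. For $\alpha=1$, it analyzes the cluster equation
through a comparison principle, a contraction for shifted resolvents, and
uniform spatial second moments \cite[Lemmas~3.16--3.19]{GWZ}. The
remaining cases require further estimates for test functions of growing or
vanishing amplitude \cite[Lemmas~3.23 and~4.13]{GWZ}. The contribution of
the past is computed separately for the two types of delay.

\subsection{Proof mechanism and contributions}

The Laplace functional of the event measure at a test function $g$ is
determined by a function $u_\epsilon(p)$, the normalized Laplace transform
of a cluster rooted at the space--time point $p$. The branching property
gives
\begin{equation}\label{eq:intro}
 r\,(R_\epsilon g-u_\epsilon)=R_\epsilon(u_\epsilon^2/2)+o(1).
\end{equation}
Here $R_\epsilon$ is the Green operator of the random walk along a line of
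descent, and $r$ is a power of $\epsilon$ that tends to $\infty$, $1$, or
$0$ in the three regimes.

No stability estimate for \eqref{eq:intro} is needed. By translation
invariance and a first-moment bound, $u_\epsilon$ has the same modulus of
continuity as $g$, up to a constant independent of $\epsilon$ and
$\alpha$. Limit points therefore exist. Since $R_\epsilon$ converges to an
operator $R$, each limit point satisfies
\[
 u=Rg,\qquad u=R(g-u^2/2),\qquad\text{or}\qquad R(u^2)=0,
\]
according to the limit of $r$. These are the three regimes. Finally, the
bound $0\leq u_\epsilon\leq R_\epsilon g$ and the convergence of the mean
allow us to integrate over the infinite past by Fatou's lemma.

This leads to the following contributions.
\begin{enumerate}
\item Theorem~\ref{thm:main} contains the hydrodynamic, stochastic, and
sparse limit theorems of \cite{GWZ}, for critical and nearly critical
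kernels and both types of delay; see Table~\ref{tab:cases}. Its proof
consists of three lemmas on first moments and one compactness lemma. The
last of these also constructs the solution of the limiting equation.
\item One hypothesis covers both types of delay, and the convergence proof
does not distinguish between them. In particular, the heavy-tail theorem
holds without the factorization $h(s,z)=H(s)p(z)$ assumed in \cite{GWZ}.
The initial profile may vary with $\epsilon$ in every regime and need not
be uniformly continuous.
\end{enumerate}

The scaling and all limiting objects are those of \cite{GWZ}. We also
follow that paper in using the cluster equation and in computing the
transforms of the Green measure and of the inverse subordinator
\cite[Lemmas~3.17 and~4.12]{GWZ}. These computations are carried out
below, and no result of \cite{GWZ} is assumed. Arguing by compactness and
uniqueness is a standard device, and the two-sided use of Fatou's lemma is
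the argument of Pratt \cite{Pra60}. Our observation is that they apply
here in all regimes at once and replace the estimates listed above.

\begin{table}[ht]
\centering\small
\caption{The two settings of \cite{GWZ} as cases of
Theorem~\ref{thm:main}.}
\label{tab:cases}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
 & Finite mean & Heavy tail\\
\midrule
Delay & $\E[S]=m_1<\infty$ & $\Prob(S>s)\sim c_Hs^{-\eta}$\\
Constants in \eqref{eq:delay} & $\eta=1$, $c=m_1$
 & $0<\eta<1$, $c=c_H\Gamma(1-\eta)$\\
Subordinator $\sigma_s$ & $m_1s$ & $\eta$-stable\\
Measure $\beta$ & mass $m_1$ at $t=0$ & $c_Ht^{-\eta}\dd t$\\
Exponent $\Psi(g)$ & $m_1\int\lambda_0(x)u_g(0,x)\dd x$
 & $c_H\iint t^{-\eta}\lambda_0(x)u_g(t,x)\dd x\dd t$\\
Results of \cite{GWZ} & Prop.~3.1; Thms.~3.2, 3.4--3.6, 4.1 & Thm.~4.7\\
\bottomrule
\end{tabular}
\end{table}

\section{Model and Scaling}\label{sec:model}

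Fix $d\geq1$, and put $E:=(0,\infty)\times\Rd$ and
$\overline E:=[0,\infty)\times\Rd$. We write $\ip{\mu}{f}:=\int f\,\dd\mu$.
Limits are taken along an arbitrary sequence $\epsilon\downarrow0$, and
Radon measures on $E$ carry the vague topology.

We use two standard facts about random measures \cite[Chapter~4]{Kal17}.
First, the functional $g\mapsto\E[e^{-\ip{\nu}{g}}]$ on $C_c^+(E)$
determines the law of $\nu$, and $\nu_n\Rightarrow\nu$ if and only if
these functionals converge pointwise. Second, $(\nu_n)$ is tight if
$\sup_n\E[\ip{\nu_n}{g}]<\infty$ for every $g\in C_c^+(E)$.

\subsection{The offspring law}

Let $h$ be a probability density on $E$, and let the delay $S$ and the
displacement $Z$ have joint density $h$. We assume that
\begin{gather}
 \E[Z]=0,\qquad
 \Sigma:=\E[ZZ^\top]\text{ is finite and positive definite},
 \label{eq:space}\\
 1-\E[e^{-zS}]\sim cz^\eta\quad(z\downarrow0)
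 \qquad\text{for some }\eta\in(0,1]\text{ and }c\in(0,\infty).
 \label{eq:delay}
\end{gather}
By monotone convergence, \eqref{eq:delay} holds with $\eta=1$ exactly when
$m_1:=\E[S]$ is finite, and then $c=m_1$. It also holds when
$\Prob(S>s)\sim c_Hs^{-\eta}$ with $\eta<1$. Indeed, in that case
$s^\eta\Prob(S>s)$ is bounded, so dominated convergence gives
\[
 \frac{1-\E[e^{-zS}]}{z^\eta}
 =\int_0^\infty e^{-s}\,\frac{\Prob(S>s/z)}{z^\eta}\,\dd s
 \longrightarrow c_H\Gamma(1-\eta).
\]
The offspring kernel is $a_\epsilon h$, where
\begin{equation}\label{eq:ratio}
 0<a_\epsilon\leq1,\qquad
 \epsilon^{-2\eta}(1-a_\epsilon)\longrightarrow\kappa\in[0,\infty).
\end{equation}
The critical case is $a_\epsilon\equiv1$.

\subsection{The Poisson past and its descendants}

Let $\alpha>0$. Let $\ell_\epsilon$ and $\lambda_0$ be continuous functions
on $\Rd$ such that, for some $M<\infty$,
\begin{equation}\label{eq:profile}
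 0\leq\ell_\epsilon\leq M,\qquad
 \ell_\epsilon\to\lambda_0\quad\text{locally uniformly}.
\end{equation}
The basic example is $\ell_\epsilon=\lambda_0$. The past is a Poisson
random measure $\Pi^\epsilon$ on $(-\infty,0)\times\Rd$ with intensity
$\epsilon^{2-\eta(\alpha+3-d)}\ell_\epsilon(\epsilon^\eta y)\dd s\dd y$.
Each point $(s,y)$ of the past, and recursively each new point,
independently produces a Poisson process of children in $E$ with intensity
$a_\epsilon h(t-s,x-y)\dd t\dd x$. Let $N^\epsilon$ count all the points so
produced. This is the cluster construction \cite{HO74} of the Hawkes
process with intensity
\begin{equation}\label{eq:intensity}
 \lambda^\epsilon(t,x)=a_\epsilon\int_{(-\infty,t)\times\Rd}
 h(t-s,x-y)\,(\Pi^\epsilon+N^\epsilon)(\dd s,\dd y),\qquad t>0.
\end{equation}
In \cite{GWZ} the process is defined by \eqref{eq:intensity};
Section~\ref{sec:intensity} checks that this gives the same law. The event
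measure $\cN_\epsilon$ is defined by
\[
 \ip{\cN_\epsilon}{g}:=\epsilon^{\eta(\alpha+3)}
 \int_E g(\epsilon^2t,\epsilon^\eta x)\,N^\epsilon(\dd t,\dd x).
\]

\subsection{Macroscopic coordinates}

From now on we use the coordinates $(\epsilon^2t,\epsilon^\eta x)$, and
write $\Pi$ and $N$ for the images of $\Pi^\epsilon$ and $N^\epsilon$.
Suppressing $\epsilon$ from the notation, put
\[
 \delta:=\epsilon^{2\eta},\qquad r:=\epsilon^{\eta(1-\alpha)},\qquad
 \theta:=\delta/r=\epsilon^{\eta(1+\alpha)}.
\]
Note that $\theta\to0$ in every regime. Then $\cN_\epsilon=\delta\theta N$,
and $\Pi$ has intensity $(\delta\theta)^{-1}\ell_\epsilon(x)\dd t\dd x$.
The expected sum of a function $f$ over the children of a point $p$ is
\[
 K_\epsilon f(p):=a_\epsilon
 \E\bigl[f\bigl(p+(\epsilon^2S,\sqrt\delta Z)\bigr)\bigr],
\]
where $f$ is defined on $\overline E$ and is set to zero at negative times.

Let $C$ be the cluster consisting of a point at the origin and all its
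descendants, and let $U_\epsilon:=\delta\,\E[C]$ be its normalized mean
measure. For $p\in\overline E$, put
\begin{equation}\label{eq:Reps}
 R_\epsilon f(p):=\int_{\overline E}f(p+w)\,U_\epsilon(\dd w)
 =\delta\sum_{k\geq0}K_\epsilon^kf(p).
\end{equation}
The past enters through the measure
\[
 \mu_\epsilon(\dd t,\dd x):=\frac{a_\epsilon}{\delta}\,
 \E\bigl[\ell_\epsilon(x-\sqrt\delta Z);\ \epsilon^2S>t\bigr]\dd t\dd x
 \qquad\text{on }\overline E.
\]
Indeed, for $f\geq0$, a translation of the integration variables gives
\begin{equation}\label{eq:crossing}
 \int_{-\infty}^0\int_{\Rd}\ell_\epsilon(x)K_\epsilon f(t,x)\dd x\dd t
 =\delta\ip{\mu_\epsilon}{f}.
\end{equation}
Thus the children of the past have mean measure $\mu_\epsilon/\theta$. Each
of them starts a translated copy of $C$, so
\begin{equation}\label{eq:mean}
 \E[\ip{\cN_\epsilon}{g}]=\ip{\mu_\epsilon}{R_\epsilon g},
 \qquad g\in C_c^+(E).
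\end{equation}
This is finite by Lemma~\ref{lem:past} below, so $\cN_\epsilon$ is locally
finite.

Dependence between $S$ and $Z$ will be handled by the following consequence
of \eqref{eq:space}: for every $\zeta>0$,
\begin{equation}\label{eq:jump}
 \Prob(\sqrt\delta|Z|>\zeta)
 \leq\delta\zeta^{-2}\,\E\bigl[|Z|^2;\ \sqrt\delta|Z|>\zeta\bigr]=o(\delta).
\end{equation}

\section{Critical and Nearly Critical Limits}

\subsection{Limiting objects and the limit theorem}

Let $\sigma$ be the subordinator with
$\E[e^{-z\sigma_s}]=e^{-scz^\eta}$, and let
$\tau_t:=\inf\{s:\sigma_s>t\}$. Let $B$ be an independent Brownian motion
with covariance $\Sigma$. Define
\[
 U:=\int_0^\infty e^{-\kappa s}\operatorname{Law}(\sigma_s,B_s)\,\dd s,
 \qquad Rf(p):=\int_{\overline E}f(p+w)\,U(\dd w).
\]
Let $\beta$ be the measure on $[0,\infty)$ with Laplace transform
$cz^{\eta-1}$. It is a mass $c$ at zero if $\eta=1$, and has density
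$ct^{-\eta}/\Gamma(1-\eta)$ if $\eta<1$. Put
\begin{equation}\label{eq:rho}
 \mu(\dd t,\dd x):=\beta(\dd t)\lambda_0(x)\dd x,\qquad
 \rho(t,x):=\E\bigl[e^{-\kappa\tau_t}\lambda_0(x-B_{\tau_t})\bigr].
\end{equation}

If $\eta=1$, then $\tau_t=t/m_1$ and
$\rho(t,\cdot)=e^{-\kappa t/m_1}P_t^D\lambda_0$, where $P_t^D$ is
convolution with the centered Gaussian law of covariance $t\Sigma/m_1$.
This is the classical formula for the unique bounded weak solution of
\[
 m_1\partial_t\rho=\tfrac12\Sigma:D_x^2\rho-\kappa\rho,
 \qquad\rho(0,\cdot)=\lambda_0.
\]
If $\eta<1$, then \eqref{eq:rho} is the formula by which \cite{GWZ} defines
the solution of the same equation with $m_1\partial_t$ replaced by $c$
times the Caputo derivative of order $\eta$.

For $\eta=1$, let $X^\kappa$ be the Dawson--Watanabe process with motion
semigroup $P_t^D$, branching mechanism $(\kappa v+v^2/2)/m_1$, and initial
measure $m_1\lambda_0(x)\dd x$. As in \cite{GWZ}, it is defined as the sum
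of independent finite-mass processes started from the restrictions of this
measure to a partition of $\Rd$ into bounded annuli.

\begin{theorem}[The three density regimes]\label{thm:main}
Assume \eqref{eq:space}--\eqref{eq:profile}. If $g\in C_c^+(E)$ vanishes
for $t\geq T$, then
\begin{equation}\label{eq:riccati}
 u=R(g-u^2/2)
\end{equation}
has exactly one bounded Borel solution $u_g$ on $\overline E$ that vanishes
for $t\geq T$. This solution is nonnegative, lies in $C_0(\overline E)$,
and does not depend on $T$. With $\Psi(g):=\ip{\mu}{u_g}$, the following
limits hold in the vague topology.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\alpha>0$, $\E[\cN_\epsilon]\to\rho(t,x)\dd t\dd x$.
\item If $\alpha>1$, then $\cN_\epsilon\to\rho(t,x)\dd t\dd x$ in
probability.
\item If $\alpha=1$, then $\cN_\epsilon\Rightarrow\nu$, where $\nu$ is a
locally finite random measure whose law is determined by
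\[
 \E[e^{-\ip{\nu}{g}}]=e^{-\Psi(g)},\qquad g\in C_c^+(E).
\]
If $\eta=1$, then $\nu$ has the law of $m_1^{-1}X_t^\kappa(\dd x)\dd t$.
\item If $0<\alpha<1$, then $\cN_\epsilon\to0$ in probability and, with
$r=\epsilon^{\eta(1-\alpha)}$,
\begin{equation}\label{eq:sparse}
 -\frac1r\log\E[e^{-\ip{r\cN_\epsilon}{g}}]\longrightarrow\Psi(g),
 \qquad g\in C_c^+(E).
\end{equation}
\end{enumerate}
\end{theorem}

For the rest of the paper, fix $g\in C_c^+(E)$ vanishing for $t\geq T$. Let
$\cC_T$ be the set of bounded continuous functions on $\overline E$ that
vanish for $t\geq T$. We say that $f_\epsilon\to f$ \emph{in} $\cC_T$ if
these functions belong to $\cC_T$, are uniformly bounded, and converge
locally uniformly.

\subsection{Proof of the annealed limit}

We pass to the limit in the two factors of \eqref{eq:mean}, beginning with
the Green operator.

\begin{lemma}[Convergence of the Green operators]\label{lem:green}
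The constant $A_T:=\sup_\epsilon U_\epsilon([0,T]\times\Rd)$ is finite. If
$f_\epsilon\to f$ in $\cC_T$, then $R_\epsilon f_\epsilon\to Rf$ in
$\cC_T$.
\end{lemma}

\begin{proof}
Fix $z>0$ and $\xi\in\Rd$. Put $F:=1-e^{-z\epsilon^2S}$ and
$G:=1-e^{\mathrm i\sqrt\delta\,\xi\cdot Z}$. By \eqref{eq:delay} and
\eqref{eq:space}, $\E[F]/\delta\to cz^\eta$ and
$\E[G]/\delta\to\xi^\top\Sigma\xi/2$. For every $\zeta>0$,
\[
 |\E[FG]|\leq\zeta|\xi|\,\E[F]+2\Prob(\sqrt\delta|Z|>\zeta),
\]
so $\E[FG]=o(\delta)$ by \eqref{eq:jump}. Summing the geometric series in
\eqref{eq:Reps} and using \eqref{eq:ratio}, we get
\[
 \int e^{-zs+\mathrm i\xi\cdot y}\,U_\epsilon(\dd s,\dd y)
 =\frac{\delta}{1-a_\epsilon\E[(1-F)(1-G)]}
 \longrightarrow\frac1{\kappa+cz^\eta+\xi^\top\Sigma\xi/2}.
\]
The limit is the corresponding transform of $U$. By the continuity theorems
for Laplace and Fourier transforms, the time and space marginals of the
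finite measures $e^{-s}U_\epsilon$ converge weakly. These measures are
therefore tight, and the joint transform shows that they converge weakly to
$e^{-s}U$. In particular, $A_T<\infty$.

The functions $R_\epsilon f_\epsilon$ and $Rf$ belong to $\cC_T$ by
dominated convergence, and
$\|R_\epsilon f_\epsilon\|_\infty\leq A_T\|f_\epsilon\|_\infty$. Let
$p_\epsilon\to p$ in $\overline E$. The functions
$w=(s,y)\mapsto e^sf_\epsilon(p_\epsilon+w)$ are uniformly bounded and
converge locally uniformly to $e^sf(p+w)$. Integrating them against
$e^{-s}U_\epsilon$ gives $R_\epsilon f_\epsilon(p_\epsilon)\to Rf(p)$, which
proves locally uniform convergence.
\end{proof}

The next lemma is a dominated convergence theorem for the measures
$\mu_\epsilon$. It is the only control at spatial infinity that we need.

\begin{lemma}[Integration over the past]\label{lem:past}
The integrals $\ip{\mu_\epsilon}{R_\epsilon g}$ and $\ip{\mu}{Rg}$ are
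finite. If $v_\epsilon\to v$ in $\cC_T$ and
$0\leq v_\epsilon\leq R_\epsilon g$, then
$\ip{\mu_\epsilon}{v_\epsilon}\to\ip{\mu}{v}$.
\end{lemma}

\begin{proof}
First we show that $\mu_\epsilon\to\mu$ vaguely on $\overline E$. Put
$b_\epsilon(t):=\delta^{-1}\Prob(\epsilon^2S>t)$. For $z>0$,
\[
 \int_0^\infty e^{-zt}b_\epsilon(t)\dd t
 =\frac{1-\E[e^{-z\epsilon^2S}]}{z\delta}\longrightarrow cz^{\eta-1}.
\]
Hence $b_\epsilon(t)\dd t\to\beta$ vaguely on $[0,\infty)$, and
$b_\epsilon(t)\lambda_0(x)\dd t\dd x\to\mu$ vaguely on $\overline E$. The
density of $\mu_\epsilon/a_\epsilon$ differs from
$b_\epsilon(t)\lambda_0(x)$ by at most
\[
 b_\epsilon(t)\sup_{|y|\leq\zeta}|\ell_\epsilon(x-y)-\lambda_0(x)|
 +M\delta^{-1}\Prob(\sqrt\delta|Z|>\zeta).
\]
By \eqref{eq:profile} and \eqref{eq:jump}, the integral of this bound over
a compact set tends to zero when $\epsilon\downarrow0$ and then
$\zeta\downarrow0$. Since $a_\epsilon\to1$, the claim follows.

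Next we treat $v_\epsilon=R_\epsilon g$. For $w\in\overline E$, put
$\phi_\epsilon(w):=\ip{\mu_\epsilon}{g(\cdot+w)}$ and
$\phi(w):=\ip{\mu}{g(\cdot+w)}$. These functions are continuous and vanish
at times $t\geq T$. They are uniformly bounded, because
$\phi_\epsilon\leq M\sup_t\|g(t,\cdot)\|_1\int_0^Tb_\epsilon(t)\dd t$. If
$w_\epsilon\to w$, then $g(\cdot+w_\epsilon)\to g(\cdot+w)$ uniformly, with
supports in a common compact set, so $\phi_\epsilon(w_\epsilon)\to\phi(w)$.
Thus $\phi_\epsilon\to\phi$ in $\cC_T$. Tonelli's theorem and
Lemma~\ref{lem:green} give
\begin{equation}\label{eq:mean-limit}
 \ip{\mu_\epsilon}{R_\epsilon g}=R_\epsilon\phi_\epsilon(0)
 \longrightarrow R\phi(0)=\ip{\mu}{Rg},
\end{equation}
with all terms finite.

Finally, suppose that $0\leq f_\epsilon\to f$ in $\cC_T$. For
$\chi\in C_c(\overline E)$ with $0\leq\chi\leq1$, we have
$\ip{\mu_\epsilon}{f_\epsilon}\geq\ip{\mu_\epsilon}{\chi f_\epsilon}
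\to\ip{\mu}{\chi f}$. Letting $\chi\uparrow1$ gives
$\liminf\ip{\mu_\epsilon}{f_\epsilon}\geq\ip{\mu}{f}$. The choice
$f_\epsilon=v_\epsilon$ yields
$\liminf\ip{\mu_\epsilon}{v_\epsilon}\geq\ip{\mu}{v}$. The choice
$f_\epsilon=R_\epsilon g-v_\epsilon$, together with \eqref{eq:mean-limit},
yields $\limsup\ip{\mu_\epsilon}{v_\epsilon}\leq\ip{\mu}{v}$.
\end{proof}

To express the limit in terms of $\rho$, we verify a known formula for the
law of an inverse subordinator; compare \cite{MS08}.

\begin{lemma}[The mean profile]\label{lem:profile}
We have $\ip{\mu}{Rg}=\int_E g(t,x)\rho(t,x)\dd t\dd x$.
\end{lemma}

\begin{proof}
Put $F(t,s):=e^{-\kappa s}\int g(t,x)\E[\lambda_0(x-B_s)]\dd x$. By
Tonelli's theorem and the independence of $\sigma$ and $B$, the assertion
reads
\[
 \int_{[0,\infty)}\int_0^\infty\E[F(t+\sigma_s,s)]\,\dd s\,\beta(\dd t)
 =\int_0^\infty\E[F(t,\tau_t)]\,\dd t.
\]
Each side integrates $F$ against a measure on $[0,\infty)^2$. By uniqueness
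of Laplace transforms, it suffices to compare the two measures on the
functions $e^{-zt}\mathbf1_{\{s\geq s_0\}}$ with $z>0$ and $s_0\geq0$. The
left side gives
$cz^{\eta-1}\int_{s_0}^\infty e^{-scz^\eta}\dd s=z^{-1}e^{-s_0cz^\eta}$.
Since $\Prob(\tau_t\geq s_0)=\Prob(\sigma_{s_0}\leq t)$, the right side
gives $z^{-1}\E[e^{-z\sigma_{s_0}}]$, which is the same.
\end{proof}

Equations \eqref{eq:mean} and \eqref{eq:mean-limit} and
Lemma~\ref{lem:profile} prove Theorem~\ref{thm:main}(i).

\subsection{Proof of the deterministic, stochastic, and sparse limits}

For $p\in\overline E$, define
\begin{equation}\label{eq:cost}
 u_\epsilon(p):=\frac1\theta\,
 \E\Bigl[1-e^{-\delta\theta\ip{C}{g(p+\cdot)}}\Bigr].
\end{equation}
Recall that a Poisson process with intensity $\Lambda$ satisfies
$\E[\prod_pF(p)]=e^{-\ip{\Lambda}{1-F}}$ for $0\leq F\leq1$. Applying this
to the children of the root gives the cluster equation
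\begin{equation}\label{eq:cluster}
 1-\theta u_\epsilon=e^{-\theta(\delta g+K_\epsilon u_\epsilon)}
 \qquad\text{on }\overline E.
\end{equation}
Applying it to the children of the past, and then to the past itself, gives
\begin{equation}\label{eq:laplace}
 \E[e^{-\ip{\cN_\epsilon}{g}}]
 =\E[e^{-\theta\ip{\Pi}{K_\epsilon u_\epsilon}}]
 =\exp\left\{-\frac1{\delta\theta}\int_{-\infty}^0\int_{\Rd}
 \ell_\epsilon(x)\bigl(1-e^{-\theta K_\epsilon u_\epsilon(t,x)}\bigr)
 \dd x\dd t\right\}.
\end{equation}
The following lemma is the whole nonlinear part of the proof.

\begin{lemma}[Limit of the cluster transforms]\label{lem:cluster}
Equation \eqref{eq:riccati} has a unique solution $u_g$ as described in
Theorem~\ref{thm:main}. Moreover, $0\leq u_\epsilon\leq R_\epsilon g$, and
$u_\epsilon\to u$ in $\cC_T$, where
\[
 u=Rg\quad\text{if }\alpha>1,\qquad
 u=u_g\quad\text{if }\alpha=1,\qquad
 u=0\quad\text{if }\alpha<1.
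\]
\end{lemma}

\begin{proof}
\emph{Step 1: compactness.}
The function $y\mapsto(1-e^{-\theta y})/\theta$ is $1$-Lipschitz on
$[0,\infty)$ and vanishes at zero. Since $\delta\,\E[C]=U_\epsilon$, the
definition \eqref{eq:cost} gives
$0\leq u_\epsilon\leq R_\epsilon g\leq A_T\|g\|_\infty$ and
\[
 |u_\epsilon(p)-u_\epsilon(p')|
 \leq\int|g(p+w)-g(p'+w)|\,U_\epsilon(\dd w)
 \leq A_T\,\omega_g(|p-p'|),
\]
where $\omega_g$ is the modulus of continuity of $g$. By the
Arzel\`a--Ascoli theorem, every subsequence of $(u_\epsilon)$ has a further
subsequence that converges in $\cC_T$. It remains to identify the limit $u$
of such a subsequence.

\emph{Step 2: the equation.}
Taking logarithms in \eqref{eq:cluster} gives
\[
 u_\epsilon+\theta Q_\epsilon=\delta g+K_\epsilon u_\epsilon,\qquad
 Q_\epsilon:=\frac{-\log(1-\theta u_\epsilon)-\theta u_\epsilon}{\theta^2}.
\]
Since $\theta\to0$ and the $u_\epsilon$ are uniformly bounded,
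$Q_\epsilon=u_\epsilon^2/2+O(\theta)$ uniformly. Hence
$Q_\epsilon\to u^2/2$ in $\cC_T$. Apply $R_\epsilon$ to the equation, and
use $R_\epsilon K_\epsilon=R_\epsilon-\delta I$ and $\delta/\theta=r$. With
Lemma~\ref{lem:green}, this gives
\begin{equation}\label{eq:key}
 r\,(R_\epsilon g-u_\epsilon)=R_\epsilon Q_\epsilon
 \longrightarrow R(u^2/2).
\end{equation}

\emph{Step 3: the three regimes.}
We also know that $R_\epsilon g-u_\epsilon\to Rg-u$. If $\alpha>1$, then
$r\to\infty$, and \eqref{eq:key} forces $u=Rg$.

If $\alpha<1$, then $r\to0$, and \eqref{eq:key} gives, for every $p$,
\[
 0=R(u^2)(p)=\int_0^\infty e^{-\kappa s}\,
 \E\bigl[u^2\bigl(p+(\sigma_s,B_s)\bigr)\bigr]\dd s.
\]
The integrand is nonnegative and tends to $u^2(p)$ as $s\downarrow0$, so
$u=0$.

If $\alpha=1$, then $r=1$, and $u$ solves \eqref{eq:riccati}. This proves
that a solution exists. It lies in $C_0(\overline E)$, because
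$0\leq u\leq Rg$ and $Rg$ vanishes at infinity by dominated convergence.
Let $u'$ be any bounded Borel solution vanishing for $t\geq T$, and let $A$
bound $|u|$ and $|u'|$. Then $|u-u'|\leq A\,R|u-u'|$. For $z>0$, the finite
number $\Delta:=\sup_{t,x}e^{zt}|u-u'|(t,x)$ therefore satisfies
\[
 \Delta\leq A\Delta\int e^{-zs}\,U(\dd s,\dd y)
 =\frac{A\Delta}{\kappa+cz^\eta}.
\]
Taking $z$ large gives $u=u'$. Uniqueness for every $T$ also shows that the
solution does not depend on $T$.
\end{proof}

\begin{proof}[Proof of the limits in Theorem~\ref{thm:main}(ii)--(iv)]
The functions $K_\epsilon u_\epsilon$ are uniformly bounded, so
$1-e^{-\theta K_\epsilon u_\epsilon}
=(1+O(\theta))\,\theta K_\epsilon u_\epsilon$ uniformly. By
\eqref{eq:laplace}, \eqref{eq:crossing}, and Lemmas~\ref{lem:past}
and~\ref{lem:cluster},
\[
 -\log\E[e^{-\ip{\cN_\epsilon}{g}}]
 =(1+O(\theta))\ip{\mu_\epsilon}{u_\epsilon}\longrightarrow
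 \begin{cases}
  \ip{\mu}{Rg},&\alpha>1,\\
  \Psi(g),&\alpha=1,\\
  0,&\alpha<1.
 \end{cases}
\]
In the first case, Lemma~\ref{lem:profile} shows that $\cN_\epsilon$
converges in law to $\rho(t,x)\dd t\dd x$. In the third case it converges
in law to zero. These limits are deterministic, so the convergence holds in
probability. In the second case, $(\cN_\epsilon)$ is tight by part~(i), and
every limit point has Laplace functional $e^{-\Psi}$. Hence $\nu$ exists
and $\cN_\epsilon\Rightarrow\nu$.

For \eqref{eq:sparse}, replace $g$ by $rg$ in \eqref{eq:cost} and
\eqref{eq:laplace}. Since $r\delta\theta=\delta^2$, the function
$\theta u_\epsilon$ then does not depend on $\alpha$, while the prefactor
in \eqref{eq:laplace} is $(\delta\theta)^{-1}=r\delta^{-2}$. The left side
of \eqref{eq:sparse} is thus the same for all $\alpha$, and we have just
found its limit for $\alpha=1$.
\end{proof}

\subsection{Identification with superprocess occupation measures}

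It remains to identify $\nu$ when $\eta=1$. We use the classical
occupation-time formula, which originates in \cite{Isc86}; see
\cite[Section~II.5]{Per02} or \cite[Chapter~5]{Li11}. Let $X$ be a
Dawson--Watanabe process with finite initial measure, conservative Feller
motion semigroup $P_t$, and branching mechanism $bv+\gamma v^2/2$, where
$b\geq0$ and $\gamma>0$. For bounded continuous $f\geq0$,
\begin{equation}\label{eq:occupation}
 \E\Bigl[e^{-\int_0^T\ip{X_t}{f_t}\dd t}\Bigr]=e^{-\ip{X_0}{v_0}},\qquad
 v_t=\int_t^Te^{-b(s-t)}P_{s-t}\bigl(f_s-\gamma v_s^2/2\bigr)\dd s,
\end{equation}
where $v$ is the unique bounded nonnegative solution of the second
equation.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $\eta=1$, so that $\sigma_s=m_1s$. After a change of the time variable,
\eqref{eq:riccati} becomes
\[
 u_g(t,\cdot)=\frac1{m_1}\int_t^Te^{-\kappa(s-t)/m_1}
 P_{s-t}^D\bigl(g(s,\cdot)-u_g(s,\cdot)^2/2\bigr)\dd s.
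\]
This is the equation in \eqref{eq:occupation} with $f=g/m_1$,
$b=\kappa/m_1$, and $\gamma=1/m_1$. Multiplying over the independent
finite-mass components of $X^\kappa$ gives
\[
 \E\Bigl[e^{-m_1^{-1}\int_0^T\ip{X_t^\kappa}{g(t,\cdot)}\dd t}\Bigr]
 =\exp\left\{-m_1\int_{\Rd}\lambda_0(x)u_g(0,x)\dd x\right\}
 =e^{-\Psi(g)}.
\]
Hence $m_1^{-1}X_t^\kappa(\dd x)\dd t$ has the law of $\nu$.
\end{proof}

\begin{remark}[Other descriptions of the exponent]
Two further descriptions of $\Psi$ given in \cite{GWZ} also follow from
\eqref{eq:occupation}. If $\eta=1$ and $\kappa=0$, the process started from
a unit mass at $x$ is a Poisson sum of excursions with the canonical
measure $\mathbb N_x$ as intensity \cite[Theorem~II.7.3]{Per02}. Therefore
\[
 \Psi(g)=m_1\int_{\Rd}\lambda_0(x)\,\mathbb N_x
 \Bigl(1-e^{-m_1^{-1}\int_0^T\ip{X_t}{g(t,\cdot)}\dd t}\Bigr)\dd x.
\]
For any $\eta$, let $Y$ be the superprocess on $\overline E$ with motion
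$(\sigma,B)$ and mechanism $\kappa v+v^2/2$. Apply \eqref{eq:occupation}
with $f_t\equiv g$ and let the horizon tend to infinity. The functions
$v_0$ increase and are bounded by $Rg$. By dominated convergence their
limit solves \eqref{eq:riccati}, so it equals $u_g$. Summing over
finite-mass pieces of $\mu$ shows that $\nu$ has the law of
$\int_0^\infty Y_s\,\dd s$ on $E$, with $Y_0=\mu$.
\end{remark}

\subsection{The intensity formulation}\label{sec:intensity}

For completeness, we check that the theorem applies to the process as it is
defined in \cite{GWZ}. There $N^\epsilon$ is a point process without
simultaneous events that has predictable intensity \eqref{eq:intensity}.
The past is known at time zero, and $\E[\lambda^\epsilon]$ is essentially
bounded on each strip $E_t:=(0,t]\times\Rd$. It suffices to prove the first
equality in \eqref{eq:laplace} for any such process, since it then has the
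same Laplace functional as the cluster process.

In macroscopic coordinates, \eqref{eq:intensity} says that the compensator
$\Lambda$ of $N$ satisfies $\ip{\Lambda}{f}=\ip{\Pi+N}{K_\epsilon f}$ for
$f\geq0$. The function $u_\epsilon\leq R_\epsilon g$ is Lebesgue
integrable, so $-\theta\int_{E_t}u_\epsilon\,\dd(N-\Lambda)$ is a
martingale of integrable variation. By \eqref{eq:cluster}, its stochastic
exponential is
\[
 \mathcal E_t=\exp\left\{\theta\int_{E_t}u_\epsilon\,\dd\Lambda
 -\theta\int_{E_t}(\delta g+K_\epsilon u_\epsilon)\,\dd N\right\}.
\]
The variable $J:=\theta\ip{\Pi}{K_\epsilon u_\epsilon}$ is known at time
zero and has finite mean $\ip{\mu_\epsilon}{u_\epsilon}$. Since children
are born after their parents,
\[
 \theta\int_{E_t}u_\epsilon\,\dd\Lambda
 \leq J+\theta\int_{E_t}K_\epsilon u_\epsilon\,\dd N,
 \qquad\text{with equality at }t=T.
\]
The local martingale $e^{-J}\mathcal E_t$ therefore takes values in
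$[0,1]$. It equals $e^{-J}$ at time zero and $e^{-\ip{\cN_\epsilon}{g}}$ at
time $T$. Taking expectations gives the required equality.

\section{Conclusion}

We obtained the hydrodynamic, stochastic, and sparse limits of \cite{GWZ}
from the convergence of two mean measures: the Green measure $U_\epsilon$
of a cluster and the source $\mu_\epsilon$ produced by the past. The law of
the delay and displacement enters the convergence proof only through these
two limits. Translation invariance then makes the cluster transforms
relatively compact, and the density of the past selects the regime through
the single coefficient $r$ in \eqref{eq:key}.

\end{document}
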